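\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{Fast Approximations for $k$-Cut Below Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum $k$-cut problem asks for the cheapest way to break a weighted graph into $k$ components. It has a $(2-2/k)$-approximation [Saran and Vazirani 1995], and the small set expansion hypothesis rules out every constant ratio below $2$ [Manurangsi 2017]. Quanrud [2018] obtained ratio $2+\eps$ in nearly linear time. How far below $2$ can an algorithm go and still be fast?

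We give a randomized algorithm with ratio $2-\Omega(1/\log k)$ that runs in $O(m\log n+n\polylog n)$ time, for all $k$. For every fixed $\zeta>0$, we also give a deterministic algorithm with ratio $2-1/\polylog k$ that runs in $O(m^{1+\zeta})$ time. Both follow from a fast reduction of $k$-cut to finding a small dense subgraph in a graph of nearly uniform degree.
\end{abstract}

\section{Introduction}

Consider a connected undirected graph $G=(V,E)$ on $n$ vertices whose $m$ edges have positive capacities $c$, and an integer $2\le k\le n$. A \emph{$k$-cut} is an edge set whose deletion leaves $k$ or more components, and $\OPT$ denotes the least capacity of a $k$-cut. Equivalently, $\OPT$ is the least \emph{cost} of a partition of $V$ into $k$ nonempty parts, where a partition pays for the edges between its parts.

The problem is polynomial for fixed $k$ and NP-hard in general \cite{GH94}. Saran and Vazirani \cite{SV95} gave a $(2-2/k)$-approximation, either by repeated minimum cuts or from a Gomory--Hu tree. Xiao, Cai and Yao \cite{XCY11} obtained ratio $2-\ell/k+O(\ell^2/k^2)$ in $n^{O(\ell)}$ time. To our knowledge, the polynomial-time ratios stated in the literature all have the form $2-O(1/k)$. Under the small set expansion hypothesis, no constant below $2$ is achievable \cite{Man17}.

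A second line of work concerns the running time. Nagamochi and Kamidoi \cite{NK07} reached ratio $2-2/k$ in $O(mn+n^2\log n)$ time by way of extreme sets. Quanrud \cite{Qua18} gave a deterministic $(2+\eps)$-approximation in $O(m\log^3 n/\eps^2)$ time by rounding an LP relaxation. He conjectured that ratio $2-o(1)$ is possible in deterministic $\tO(m)$ time. Since then, extreme sets have been computed in randomized $\tO(m)$ time \cite{CLP22}, and Gomory--Hu trees in deterministic $m^{1+o(1)}$ time \cite{AKL25}. These advances speed up the classical algorithms, but they leave the ratio at $2-2/k$.

\subsection{The main result}

We show that a nearly linear time algorithm can be exponentially further below $2$, as a function of $k$.

\begin{theorem}\label{thm:main}
There are an absolute constant $\gamma>0$ and a randomized algorithm that runs in $O(m\log n+n\polylog n)$ time and, with high probability, returns a $k$-cut of capacity at most $(2-\gamma/\log k)\,\OPT$.
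\end{theorem}

Randomness can be removed at a small price in both time and ratio.

\begin{theorem}\label{thm:det}
For every fixed $\zeta>0$ there are constants $b,\gamma>0$ and a deterministic algorithm that runs in $O(m^{1+\zeta})$ time and returns a $k$-cut of capacity at most $(2-\gamma/\log^b k)\,\OPT$.
\end{theorem}

The guarantee of \cite{Qua18} is relative to the LP. Ours must be relative to $\OPT$, since the LP has integrality gap $2-2/n$. We have not optimized constants or logarithmic factors. We also do not achieve determinism and nearly linear time simultaneously, so we do not prove Quanrud's conjecture as stated.

\subsection{Overview of the algorithm}

Suppose first that every vertex has degree $1$ and that all optimal parts but one are single vertices. Cutting off a set $S$ of $k-1$ vertices costs $|S|-e(S)$, where $e(S)$ is the capacity inside $S$. Any choice of $S$ is a $2$-approximation, and this is nearly tight only if the optimal $S$ has almost no boundary. If its boundary is $O(|S|/\log k)$, then a random walk stays inside it for $\Omega(\log k)$ steps. That is long enough to reveal a set $U$ of size $O(k)$ with $e(U)=\Omega(|U|)$.

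In a general graph the optimal parts are unknown sets of very different sizes. The main work is to turn them into vertices in nearly linear time. In Section~\ref{sec:tight} we use the LP and a Gomory--Hu tree to reduce to \emph{tight} instances, where almost all optimal parts are near-minimum cuts. In Section~\ref{sec:laminar} we compute a maximal laminar family of near-minimum cuts. There can be quadratically many such cuts, so we do this without listing them. In Section~\ref{sec:reduce} we make each set of the family a vertex and move each edge to the level of the family at which its endpoints separate. Either the family directly gives a cheap cut, or the new graph has a set of $\Theta(k)$ vertices with very small boundary. Section~\ref{sec:dense} finds a dense set in that graph, Section~\ref{sec:together} proves Theorem~\ref{thm:main}, and Section~\ref{sec:det} proves Theorem~\ref{thm:det}.

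\subsection{Further related results and discussion}

\paragraph{Exact and parameterized algorithms.}
For exact algorithms see \cite{GHLL22,LV26,Vau26}. Gupta, Lee and Li \cite{GLL18} beat factor $2$ by a constant in $f(k)\poly(n)$ time, and a $(1+\eps)$-approximation takes $(k/\eps)^{O(k)}\poly(n)$ time \cite{LSS20}. The paper \cite{GLL18} is the closest to ours in method. The ideas that hard instances consist of near-minimum cuts, that crossing cuts give savings, and that the laminar case resembles partial vertex cover are theirs. Our reduction has to lose only constant factors, independently of $k$, and to run in nearly linear time.

\paragraph{The LP.}
The relaxation is due to Naor and Rabani \cite{NR01}. Its optimum is described by the principal sequence of partitions \cite{CQX20}, which can now be computed in almost linear time \cite{CS26}. Our use of two nested partitions follows Barahona \cite{Bar00} and Ravi and Sinha \cite{RS08}.

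\paragraph{Isolating cuts and local partitioning.}
Sections~\ref{sec:laminar} and~\ref{sec:det} borrow two devices from Li and Panigrahi \cite{LP20}: isolating one terminal by hashing, and repeating an expander decomposition on a shrinking terminal set. Section~\ref{sec:dense} uses the evolving sets of Morris and Peres \cite{MP05}, which were applied to local partitioning and small sets in \cite{AP09,OT12}. Their deterministic counterpart goes back to Lov\'asz and Simonovits \cite{LS90}.

\section{Reviewing the tools and isolating the hard case}\label{sec:tight}

For $X\subseteq V$, let $\partial X$ be the set of edges leaving $X$, let $d(X)=c(\partial X)$ be its \emph{degree}, and let $e(X)$ be the capacity inside $X$. The capacity between disjoint sets is written $c(X,Y)$. The \emph{rank} $\rho(C)$ of an edge set $C$ is the number of components of $G-C$ minus one.

We fix $\eta=10^{-4}$ and $\Delta=1+3\eta$. The parameter $\eps$ is below a sufficiently small absolute constant, and $1/\eps$ is an integer bounded by $\polylog n$. Until Section~\ref{sec:together}, capacities are polynomially bounded multiples of a common unit. Every graph that we build inherits this property.

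\subsection{Known subroutines}

We use the following results. The randomized ones succeed with high probability.

\begin{description}
\item[(T1) The LP \cite{Qua18}.] In deterministic $O(m\log^3n/\eps^2)$ time one can find $x\in[0,1]^E$ with $\langle c,x\rangle\le(1+\eps)\OPT$ and $\sum_{e\in T}x_e\ge k-1$ for all spanning trees $T$.

\item[(T2) Gomory--Hu trees.] One can find a tree $T$ on $V$ with the following property. For each tree edge $f=uv$, the cut of $G$ given by $T-f$ has capacity $g_f$ at most $1+\eps$ times that of a minimum $u$-$v$ cut. This takes randomized $\tO(m\poly(1/\eps))$ time \cite{LNPS23} or deterministic $m^{1+o(1)}$ time \cite{AKL25}.

\item[(T3) Isolating cuts.] Given two or more terminals, one can find disjoint sets $Y_t$, one per terminal, such that $t$ is the only terminal in $Y_t$ and $d(Y_t)$ is within a factor $1+\eta$ of the minimum for such a set. This takes randomized $\tO(m)$ time \cite{LNPS23} or deterministic $m^{1+o(1)}$ time \cite{LP20,AKT21,BCP23}.

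\item[(T4) Tree cut sparsifiers.] One can find a capacitated tree containing $V$ in which, for all disjoint $A,B\subseteq V$, the minimum $A$-$B$ cut is between $1$ and $\alpha$ times its value in $G$. This takes randomized $\tO(m)$ time with $\alpha=\polylog n$ \cite{RST14,Pen16}, or deterministic $m^{1+o(1)}$ time with $\alpha=m^{o(1)}$ \cite{BCK24}.

\item[(T5) Minimum cut \cite{HLRW24}.] A minimum cut can be found in deterministic $\tO(m)$ time.
\end{description}

We also need the usual peeling bound.

\begin{lemma}\label{lem:peel}
Given a graph on $p\ge2$ vertices and $1\le q\le p$, one can find in $O((m+p)\log p)$ time a set of $q$ vertices that induces at least a $\frac{q(q-1)}{p(p-1)}$ fraction of the total capacity.
\end{lemma}
\begin{proof}
Repeatedly delete a vertex of minimum degree. With $i$ vertices left, a deletion keeps at least an $(i-2)/i$ fraction of the capacity. The product of these fractions telescopes.
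\end{proof}

\subsection{Tight instances}

\begin{definition}
Let $G$ be a graph in which every cut has capacity at least $1$, and let $r\ge1$ be an integer. The instance $(G,r)$ is \emph{tight} if $V$ has a partition $V_0,\dots,V_r$ into nonempty parts with
\begin{equation}\label{eq:tight}
\sum_{i=0}^r d(V_i)\le(1+25\eps)r .
\end{equation}
The \emph{saving} of a partition with $j+1$ parts is $j$ minus its cost. To \emph{solve} the instance is to find a partition with at most $r+1$ parts and saving at least $7\eps r$.
\end{definition}

\begin{lemma}\label{lem:totight}
A $(2-\eps)$-approximate $k$-cut can be computed with one call each to (T1) and (T2), $O(m\log n)$ further time, and one call to an algorithm that solves tight instances. That call has at most $n$ vertices, at most $m+n$ edges, and $r<k$. If its instance is not tight, it is allowed to fail.
\end{lemma}

\begin{proof}
\emph{Step 1: pricing a part.}
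Take $x$ from (T1) and let $C_t=\{e:x_e>t\}$ for $t\in[0,1]$. Then $\int_0^1c(C_t)\,dt=\langle c,x\rangle$. A minimum spanning tree under $x$ has exactly $\rho(C_t)$ edges in $C_t$, so $\int_0^1\rho(C_t)\,dt\ge k-1$.

The lower convex envelope of the points $(\rho(C_t),c(C_t))$ starts at the origin and is nondecreasing. By Jensen's inequality, its value at $k-1$ is at most $\langle c,x\rangle$. Hence in $O(m\log n)$ time we find $C'\subset C''$ with $\rho(C')<k-1\le\rho(C'')$ such that
\[
r=k-1-\rho(C'),\qquad \lambda=\frac{c(C'')-c(C')}{\rho(C'')-\rho(C')},\qquad L=c(C')+\lambda r
\]
satisfy $L\le(1+\eps)\OPT$.

Delete $C'$ and identify one vertex from each resulting component. In the connected graph $G'$ so obtained, a set $C\subseteq E\setminus C'$ has rank $\rho(C\cup C')-\rho(C')$. It remains to find a set of rank at least $r$ in $G'$, and one of capacity at most $\OPT$ exists. We will find one of capacity
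\begin{equation}\label{eq:goal}
\text{at most }2\lambda r\text{ always, and at most }(2-3\eps)\lambda r\text{ if }\OPT\le(1+5\eps)\lambda r .
\end{equation}
Its union with $C'$ is then good enough, by three cases.
\begin{itemize}
\item If $\OPT>(1+\eps)L$, the total is at most $2L\le(2-\eps)\OPT$.
\item If $c(C')\ge3\eps L$, the total is at most $2L-c(C')\le(2-3\eps)L\le(2-\eps)\OPT$.
\item Otherwise $\OPT\le\frac{1+\eps}{1-3\eps}\lambda r\le(1+5\eps)\lambda r$, and the total is again at most $(2-3\eps)L$.
\end{itemize}

\emph{Step 2: completing partial solutions.}
The components of $G'-C''$ form a partition $\PP$ with $p=\rho(C'')-\rho(C')+1>r$ parts and cost at most $\lambda(p-1)$. Apply Lemma~\ref{lem:peel} to $G'/\PP$ with $q=p-r$, and merge the $q$ selected parts. This leaves $r+1$ parts, of cost at most
\[
\lambda(p-1)\Bigl(1-\frac{(p-r)(p-r-1)}{p(p-1)}\Bigr)=\Bigl(2-\frac{r+1}{p}\Bigr)\lambda r .
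\]
This gives the first half of \eqref{eq:goal}, and also the second unless $r<3\eps p$. So assume $r<3\eps p$, and put $\mu=2\lambda$. The $r$ parts $X_1,\dots,X_r$ of least degree each have degree at most $\mu p/(p-r)\le(1+4\eps)\mu$.

Given any set of rank at least $j$, where $j\le r$, add $\partial X_1,\partial X_2,\dots$ until the rank reaches $r$. This happens eventually, because these boundaries together have rank at least $r$. The stopping point can be found by binary search. If adding $\partial X_i$ does not raise the rank, then $X_i$ was already a union of components, and no edge is added. So the completion costs at most $(r-j)(1+4\eps)\mu$. It therefore suffices to find a partition of $G'$ with
\begin{equation}\label{eq:bargain}
j+1\le r+1\text{ parts and cost at most }\mu(j-6\eps r),
\end{equation}
since its completion costs at most $(1-2\eps)\mu r=(2-4\eps)\lambda r$.

\emph{Step 3: raising the connectivity.}
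Apply (T2) to $G'$. Let $\mu'=(1-6\eps)\mu$, and let $F$ be the set of tree edges with $g_f<\mu'$. Deleting $j$ tree edges gives a partition into $j+1$ parts whose cost is at most the sum of their values $g_f$. If $|F|\ge r$, any $r$ edges of $F$ give \eqref{eq:bargain}. If $|F|<r$ and $\sum_{f\in F}(\mu'-g_f)\ge6\eps\mu r$, then $F$ itself does.

Otherwise, add each $f\in F$ to $G'$ as an edge of capacity $\mu'-g_f$. Every cut separates the ends of some tree edge $f$. Its new capacity is therefore at least
\[
\frac{g_f}{1+\eps}+\max\{0,\mu'-g_f\}\ge\frac{\mu'}{1+\eps}\ge\kappa:=(1-7\eps)\mu .
\]
If $\OPT\le(1+5\eps)\lambda r$, then some partition into $r+1$ parts now has degree sum at most $(1+5\eps)\mu r+12\eps\mu r\le(1+25\eps)\kappa r$. Dividing all capacities by $\kappa$ gives a tight instance. A solution with $j+1$ parts costs at most $\kappa(j-7\eps r)\le\mu(j-6\eps r)$ in $G'$, which is \eqref{eq:bargain}. We return the cheapest feasible solution found.
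\end{proof}

\section{Finding a maximal laminar family of near-minimum cuts}\label{sec:laminar}

In this section and the next, every cut of $G$ has capacity at least $1$. Whenever $d(Z)\le\Delta$ and $\emptyset\ne A\subsetneq Z$, it follows that
\begin{equation}\label{eq:inner}
c(A,Z\setminus A)=\tfrac12\bigl(d(A)+d(Z\setminus A)-d(Z)\bigr)\ge0.49 .
\end{equation}
Call a set \emph{light} if its degree is at most $1+\eta$. A cut is \emph{nontrivial} if both sides have at least two vertices. Two cuts \emph{cross} if each side of one meets each side of the other. Fix a vertex $z$ and represent each cut by its side avoiding $z$. Two cuts then fail to cross exactly when their representatives are nested or disjoint.

\begin{lemma}\label{lem:laminar}
In randomized $\tO(m)$ time, or deterministic $m^{1+o(1)}$ time, one can find a laminar family $\LL$ of nontrivial cuts of capacity at most $\Delta$ such that every nontrivial light cut belongs to $\LL$ or crosses a member of $\LL$.
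\end{lemma}

We view a laminar family as a rooted tree whose \emph{nodes} are $V$, the members of $\LL$, and all singletons. For an internal node $Z$, let $H_Z$ be $G[Z]$ with each child of $Z$ contracted. Let the \emph{piece} $G_Z$ be $G$ with each child of $Z$ contracted and with $V\setminus Z$ contracted, if it is nonempty. We merge parallel edges.

Each edge of $G$ appears in exactly one $H_Z$, and $G_Z$ adds at most one vertex to $H_Z$. So the pieces have total size $O(m)$. They can be built in $O(m\log n)$ time using least common ancestors.

\subsection{Seeds}

An isolating cut around a single vertex may just be that vertex. To force progress, we use larger sets as terminals.

Order $V$ by a depth-first traversal of the tree from (T4). A light cut is separated in this tree by a minimal edge set of capacity at most $2\alpha$. Each of these edges separates two vertices of $V$, so it has capacity at least $1$. The traversal passes each edge twice. Hence each side of a light cut is a union of at most $K=\lceil4\alpha\rceil+1$ intervals of the order. Order the vertices of a piece by their first elements. The same bound then holds in the piece.

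Let $Q$ be a piece with $q\ge4$ vertices. Its \emph{seeds} are sets of at least two of its vertices, divided into classes.
\begin{itemize}
\item Class $0$ consists of the pairs joined by capacity at least $1/(12K)$.
\item Class $i\ge1$ consists of the dyadic intervals of length exactly $2^i$.
\end{itemize}
Number the seeds of each class consecutively. A \emph{batch} consists of the seeds of one class whose numbers have a given residue modulo $p$, where $p$ is one of the first $\lceil42K^2\log_2n\rceil+1$ primes. A \emph{sink} is a seed of size at least $q/(8K)$. There are $\poly(K\log n)$ batches. There are $O(K^2)$ sinks, because a pair is a sink only if $q\le16K$.

\begin{lemma}\label{lem:seed}
Let $X$ be a light set of vertices of $Q$ with $2\le|X|<q$. There are a seed $I\subseteq X$ with $|I|\ge|X|/(4K)$ and a batch in which $I$ is the only seed meeting $X$.
\end{lemma}
\begin{proof}
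Suppose $|X|\le4K$. By \eqref{eq:inner}, any vertex of $X$ has capacity at least $0.49$ to the rest of $X$, so $X$ contains a seed $I$ of class $0$. At most $8K^2$ seeds of that class lie inside $X$, and at most $13K$ straddle its boundary.

Suppose $|X|>4K$. Then $X$ contains an interval of length at least $|X|/K$. Choose $i\ge1$ with $|X|/(4K)<2^i\le|X|/(2K)$. The interval contains a seed $I$ of class $i$, and at most $|X|/2^i+2K\le6K$ seeds of that class meet $X$.

In both cases at most $21K^2$ other seeds in the class of $I$ meet $X$. The number of each differs from that of $I$ by a nonzero integer of absolute value at most $n^2$, which has at most $2\log_2n$ prime factors. So one of our primes divides none of these differences.
\end{proof}

\subsection{Refining the family in rounds}

We start with $\LL=\emptyset$. In one \emph{round}, we build the current pieces and run the following procedure on each piece $Q$ with at least four vertices. Seeds, batches and sinks stay fixed during the round.

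\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\underline{\texttt{refine}$(Q)$}

\smallskip
Set $Q'\gets Q$. For each sink $R$ and each batch $\mathcal J$:
\begin{enumerate}
\item Take the images in $Q'$ of $R$ and of the seeds in $\mathcal J$, and merge images that intersect. In a copy of $Q'$, contract each resulting set to a terminal.
\item If there are at least two terminals, compute their isolating cuts by (T3).
\item For each terminal not containing $R$, view its isolating set $Y$ as a set of vertices of $Q'$. If $d(Y)\le\Delta$, add the cut $Y$ to $\LL$ and contract $Y$ in $Q'$.
\end{enumerate}
\end{minipage}}
\end{center}

In the randomized version, we repeat each iteration $O(\log n)$ times and discard outputs that are not disjoint isolating sets. Then one repetition succeeds with high probability in $n$, even on a small piece.

\begin{proof}[Proof of Lemma~\ref{lem:laminar}]
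Each new cut contains a seed on one side and a sink on the other, so it is nontrivial. A cut found in $G_Z$ is represented by a union of children of $Z$. It therefore crosses neither an old cut nor a cut found in another piece. The sets contracted within one piece are nested or disjoint. Thus $\LL$ stays laminar.

Call a nontrivial light cut \emph{open} if it neither belongs to $\LL$ nor crosses a member. An open cut $(X,\bar X)$ is a cut of the piece of the smallest node containing its representative, with at least two vertices of that piece on each side. The vertices of the piece on side $X$ are the maximal subsets of $X$ that are singletons or sides of cuts in $\LL$. Let $a(X)$ be their number. As $\LL$ grows and the cut stays open, these vertices can only merge. In particular, suppose that a side of a cut in $\LL$ comes to lie within $X$ and contains $s\ge2$ of the old vertices. Then $a(X)$ drops by at least $s-1\ge s/2$. The same holds for $\bar X$.

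We claim that if the cut is open at the end of a round, then $a(X)a(\bar X)$ has shrunk by a factor $1-1/(16K)$ during that round. Let $Q$ be its piece at the start of the round, with $q$ vertices, and assume $a(X)\le a(\bar X)$. Lemma~\ref{lem:seed} gives a seed $I$ and a batch $\mathcal J$ for $X$. Applied to $\bar X$, it gives a sink $R\subseteq\bar X$. Consider the iteration for $(R,\mathcal J)$.

Suppose first that $X$ is still a union of vertices of $Q'$. Then the image of $I$ is a terminal by itself, and it is the only terminal in $X$. Its isolating set $Y$ has $d(Y)\le(1+\eta)^2\le\Delta$, so $Y$ is added to $\LL$. We have $I\subseteq X\cap Y$ and $R\subseteq\bar X\cap\bar Y$. Since the two cuts do not cross, either $I\subseteq Y\subseteq X$ or $R\subseteq\bar Y\subseteq\bar X$. So $a(X)$ drops by at least $a(X)/(8K)$, or $a(\bar X)$ drops by at least $q/(16K)$.

Otherwise, a set $Y$ contracted in an earlier iteration meets both $X$ and $\bar X$. Since the cuts do not cross, $\bar Y$ lies within $X$ or within $\bar X$. But $\bar Y$ contains the sink of that earlier iteration, so one of the two counts drops by at least $q/(16K)$. This proves the claim.

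The product starts below $n^2$ and is at least $4$ for an open cut. Hence no cut is open after $O(K\log n)$ rounds. A round makes $\poly(K\log n)$ passes over the pieces, each with one call to (T3) per piece. The time bounds follow from (T3) and (T4).
\end{proof}

\section{Reducing tight instances to dense sets}\label{sec:reduce}

\begin{definition}
In the \emph{dense set problem} with parameter $\sigma\le1/200$, we are given a graph $H$, an integer $r\ge1$, and a set $W$ of vertices whose degrees lie in $[0.49,1.01]$. We are promised that some $S\subseteq W$ has
\[
r/2\le|S|\le3r\qquad\text{and}\qquad d_H(S)\le\sigma r .
\]
A nonempty set $U\subseteq W$ is \emph{dense} if $e(U)\ge|U|/20$. The task is to find a dense set $U$ with $\sigma r\le|U|\le13r$.
\end{definition}

Let $(G,r)$ be tight, and number the parts in \eqref{eq:tight} so that $z\in V_0$. Every part has degree at least $1$, and
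\begin{equation}\label{eq:excess}
\sum_{i=0}^r\bigl(d(V_i)-1\bigr)\le25\eps r-1 .
\end{equation}
In particular $25\eps r\ge1$, so $r\ge2$, and $d(V_0)\le25\eps r$.

Compute $\LL$ by Lemma~\ref{lem:laminar}, and let $H$ be the disjoint union of the graphs $H_Z$. It has at most $2n$ vertices, one for each non-root node, and at most $m$ edges. Let $W$ be the set of non-root nodes $X\ne\{z\}$ with $d(X)\le\Delta$. By \eqref{eq:inner} applied to the parent, each of them has degree in $[0.49,1.01]$ in $H$.

\subsection{Two sources of savings}

Both constructions below start from the partition $\{V\}$. They visit internal nodes $Z$ in order of decreasing size, and split off unions of children of $Z$. When $Z$ is visited, it lies within one current part, because each set split off earlier contains $Z$ or avoids it. The final partition is computed in linear time by labeling each vertex with the smallest split-off set containing it.

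Call an internal node $Z$ \emph{weak} if $H_Z$ has a cut of capacity at most $0.7$. The root is never weak. All weak nodes and their cuts can be found in $\tO(m)$ time by (T5).

\begin{lemma}\label{lem:weak}
Given at least $25\eps r$ weak nodes, we can solve the instance in linear time.
\end{lemma}
\begin{proof}
Choose $t=\lceil25\eps r\rceil\le50\eps r$ of them. At each chosen $Z$, split off both sides of its cut. If $Z$ was an entire part, we gain one part at cost at most $0.7$. Otherwise we gain two parts at cost at most $0.7+\Delta$. Either way the saving grows by at least $0.29$. We end with at most $2t+1\le r+1$ parts and saving at least $7\eps r$.
\end{proof}

\begin{lemma}\label{lem:densesave}
Given a dense set $U\subseteq W$ with $7000\eps r\le|U|\le13r$, we can solve the instance in $O(m\log n)$ time.
\end{lemma}
\begin{proof}
If $|U|>r$, shrink $U$ to $r$ vertices by Lemma~\ref{lem:peel}. The capacity retained is at least $r(r-1)/(20\cdot13r)\ge r/600$. So we may assume that $7000\eps r\le|U|\le r$ and $e(U)\ge|U|/600$.

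At a node $Z$, let $U_Z$ be the set of its children in $U$, and split off each of them. Their boundaries together have capacity at most $\Delta|U_Z|-e(U_Z)$. We gain $|U_Z|$ parts, unless $Z$ was an entire part and $U_Z$ consists of all its children. In that case $Z\ne V$, since $\{z\}\notin W$. We then gain one part fewer, but $\partial Z$ has already been paid for, and $d(Z)\ge1$. In both cases the saving grows by at least $e(U_Z)-3\eta|U_Z|$.

We end with at most $|U|+1\le r+1$ parts. The saving is at least $(1/600-3\eta)|U|\ge|U|/1000\ge7\eps r$.
\end{proof}

\subsection{Locating the optimum in $H$}

\begin{lemma}\label{lem:closed}
There is an absolute constant $C_0\ge7000$ with the following property. If $C_0\eps\le1/200$ and there are fewer than $25\eps r$ weak nodes, then $(H,W,r)$ satisfies the promise of the dense set problem with $\sigma=C_0\eps$.
\end{lemma}
\begin{proof}
Call $V_i$ \emph{good} if $i\ge1$ and $V_i$ is light and is a node. Good parts belong to $W$. We first bound the total degree of the other parts. By \eqref{eq:excess}, the parts that are not light have total degree at most $25\eps r(1+\eta)/\eta$, and $d(V_0)\le25\eps r$.

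Any remaining part $V_i$ is a nontrivial light cut outside $\LL$, so it crosses a member of $\LL$. Let $Z$ be a minimal such member. Then $V_i\cap Z$ is a union of children of $Z$. Applying \eqref{eq:inner} to $V\setminus Z$ gives
\[
c(V_i\cap Z,\,Z\setminus V_i)\le d(V_i)-c\bigl(V_i\setminus Z,\,V\setminus(V_i\cup Z)\bigr)\le1.01-0.49 ,
\]
so $Z$ is weak. By \eqref{eq:inner} again, each light part crossing $Z$ contains edges of $\partial Z$ of total capacity at least $0.49$. So at most two light parts cross $Z$, and there are at most $50\eps r$ remaining parts.

Thus the parts that are not good have total degree $O(\eps r)$, and there are $O(\eps r)$ of them. Let $S_0$ be the union of the good parts. Then $d(S_0)=O(\eps r)$, and at least $r/2$ parts are good.

Call a node \emph{inside} if it is a union of good parts, \emph{outside} if it avoids $S_0$, and \emph{mixed} if it meets both $S_0$ and $V\setminus S_0$. Every other node is a proper subset of a good part, and its parent is not mixed. Define
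\[
S=\{\text{inside nodes}\}\cup\{\text{non-root mixed nodes all of whose siblings are inside}\}.
\]
Then $S\subseteq W$. The inside nodes form a forest whose leaves are the good parts, so their number is between $r/2$ and $2r$. Each mixed node in $S$ can be charged to a different maximal inside node, namely one of its siblings. Hence $r/2\le|S|\le3r$.

It remains to bound $d_H(S)$. If $Z$ is not mixed, then all or none of its children are in $S$. If $Z$ is mixed, then either all its children are in $S$, or exactly the inside ones are. The edges of $H$ between inside and outside nodes are distinct edges of $\partial S_0$, so they contribute at most $d(S_0)$. Every other edge leaving $S$ joins an inside node to a mixed sibling $Y\notin S$. Each such $Y$ has degree at most $\Delta$, so it suffices to show that there are $O(\eps r)$ of them. There are two kinds.

\emph{$Y$ has a mixed sibling.} The mixed nodes form a rooted subtree. Its leaves are disjoint sets, and by \eqref{eq:inner} each contains edges of $\partial S_0$ of capacity at least $0.49$. So it has at most $d(S_0)/0.49$ leaves. The number of its nodes that have a sibling in it is at most twice that.

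\emph{$Y$ is the only mixed child of its parent $Z$.} Let $A$ and $B$ be the unions of the inside and the outside children of $Z$. Both are nonempty, because $Y$ has an inside sibling and $Y\notin S$. If $Z$ is not weak, then
\[
2c(A,B)=c(A,Z\setminus A)+c(B,Z\setminus B)-c(Y,A\cup B)>1.4-\Delta ,
\]
so $c(A,B)>0.19$. These edges lie in $\partial S_0$ and are distinct for distinct $Z$. So there are at most $25\eps r+d(S_0)/0.19$ nodes of this kind.
\end{proof}

\section{Finding dense sets in $O(m\log k)$ expected time}\label{sec:dense}

In this section $H$ has $N$ vertices and $M$ edges, and $h=\lceil256\ln(300r)\rceil$.

\begin{lemma}\label{lem:esp}
If $\sigma\le1/(25h)$, the dense set problem can be solved in $O((M+N)h)$ expected time.
\end{lemma}

We start with $U=\emptyset$ and repeatedly add a dense subset of $W'=W\setminus U$ of size at most $12r$, until $|U|\ge\sigma r$. A disjoint union of dense sets is dense, and $|U|$ never exceeds $13r$.

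Define a matrix on $W'$ by $P(u,v)=c(u,v)/4$ for $u\ne v$ and $P(u,u)=1-d_H(u)/4$. It is symmetric and nonnegative, its row sums are at most $1$, and its diagonal entries exceed $1/2$. Write $P(u,A)=\sum_{v\in A}P(u,v)$. For $A\subseteq W'$,
\[
\sum_{u\in A}\bigl(1-P(u,A)\bigr)=\frac{d_H(A)}4,\qquad\sum_{u\in W'\setminus A}P(u,A)\le\frac{d_H(A)}4 .
\]
While $|U|<\sigma r$, the set $S'=S\setminus U$ has $r/3\le|S'|\le3r$ and $d_H(S')\le3\sigma r$. Therefore
\begin{equation}\label{eq:leak}
\frac1{|S'|}\sum_{u\in S'}\bigl(1-P(u,S')\bigr)\le\frac94\,\sigma .
\end{equation}

One \emph{evolving step} takes $A$ to $A^+=\{u\in W':P(u,A)\ge\xi\}$, where $\xi$ is uniform in $(0,1]$. Thus $\Pr[u\in A^+]=P(u,A)$ and $\Ex|A^+|\le|A|$. The next estimate is a version of one in \cite{MP05}.

\begin{lemma}\label{lem:sqrt}
If $A\subseteq W'$ is not dense, then $\Ex\sqrt{|A^+|}\le(1-1/512)\sqrt{|A|}$.
\end{lemma}
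\begin{proof}
Assume $A\ne\emptyset$ and let $\phi=d_H(A)/(2|A|)$. Since $d_H(A)\ge0.49|A|-2e(A)$, we have $1/8\le\phi<1$. The value $P(u,A)$ is above $1/2$ for $u\in A$ and below $1/2$ for $u\notin A$. Given $\xi>1/2$, the mean of $|A^+|$ is $\sum_{u\in A}(2P(u,A)-1)=(1-\phi)|A|$. Given $\xi\le1/2$, it is $|A|+\sum_{u\in W'\setminus A}2P(u,A)\le(1+\phi)|A|$. Now use concavity and $\frac12(\sqrt{1-\phi}+\sqrt{1+\phi})\le1-\phi^2/8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:esp}]
In one \emph{trial}, we pick a uniformly random vertex $v$ of $H$, set $A_0=\{v\}\cap W'$, and apply evolving steps to get $A_1,A_2,\dots$. We stop at the first time $\tau$ at which $A_\tau$ is dense or $\tau=h$. If $A_\tau$ is dense and $|A_\tau|\le12r$, we add it to $U$.

For the process run without stopping, $\Pr[u\in A_t\mid v]=P^t(u,v)$. So $\Pr[u\in A_t]\le1/N$. A step scans only the edges at $A_t$, and hence a trial takes $O(h(M+N)/N)$ expected time.

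Now condition on $v\in S'$. Then $\Pr[u\in A_t]\le1/|S'|$, and
\[
\Ex\bigl[|A_{t+1}\cap S'|\bigm|A_t\bigr]=\sum_{u\in A_t}P(u,S')\ge|A_t\cap S'|-\sum_{u\in A_t\cap S'}\bigl(1-P(u,S')\bigr).
\]
By optional stopping and \eqref{eq:leak}, we get $\Ex|A_\tau\cap S'|\ge1-\frac94\sigma h\ge0.9$. Optional stopping also gives $\Ex|A_\tau|\le1$. We bound how much the unsuccessful outcomes contribute to $\Ex|A_\tau\cap S'|$.

If $|A_\tau|>12r$, then $|A_\tau\cap S'|\le|A_\tau|/4$. These outcomes contribute at most $1/4$.

If $A_\tau$ is not dense, then $\tau=h$ and no earlier set was dense. We have $|A_h\cap S'|\le\sqrt{3r|A_h|}$. By Lemma~\ref{lem:sqrt}, these outcomes contribute at most
\begin{equation}\label{eq:timeout}
\sqrt{3r}\,(1-1/512)^h\le0.1 .
\end{equation}

So, given $v\in S'$, a trial adds at least $1/2$ to $|U|$ in expectation. Without the conditioning it adds at least $|S'|/(2N)\ge r/(6N)$. This holds whatever the earlier trials did, and $|U|\le13r$ throughout. The expected number of trials is therefore at most $78N$, and the expected total time is $O((M+N)h)$.
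\end{proof}

\section{Putting things together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eps=\Theta(1/\log k)$ so that $\sigma=C_0\eps$ satisfies the hypothesis of Lemma~\ref{lem:esp} for every $r<k$.

We first bound the capacities. Let $B$ be the $(k-1)$-st smallest capacity in a maximum spanning tree. Every $k$-cut contains at least $k-1$ edges of this tree, and the edges of capacity at most $B$ form a $k$-cut. So $B\le\OPT\le mB$. Cap all capacities at $3mB$, and round them up to multiples of $\eps B/(100m)$. The optimum grows by a factor of at most $1+\eps/100$, and no $2$-approximate solution uses a capped edge. This takes $O(m\log n)$ time.

Next, compute a reweighted subgraph with $O(n\log n/\eps^2)$ edges that preserves all cuts within $1\pm\eps/100$. For integer capacities this takes $O(m\log n)$ time and succeeds with high probability \cite{FV22}. It preserves the cost of every partition too, since that cost is half a sum of cuts. Round the capacities once more as above.

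On this graph, apply Lemma~\ref{lem:totight}. To solve the tight instance, compute $\LL$ by Lemma~\ref{lem:laminar} and find the weak nodes. If there are at least $25\eps r$ of them, use Lemma~\ref{lem:weak}. Otherwise Lemma~\ref{lem:closed} applies. Run the algorithm of Lemma~\ref{lem:esp} $O(\log n)$ times, cutting each run off at twice its expected time bound. With high probability some run returns a dense set, and Lemma~\ref{lem:densesave} finishes.

The cutoffs keep the time bounded even if the instance is not tight. All steps after sparsification take $n\polylog n$ time. We output the edges of $G$ between the parts of the resulting partition. Including the losses from rounding and sparsification, the ratio is at most $2-\eps/2$.
\end{proof}

\section{Finding dense sets deterministically}\label{sec:det}

Apart from sparsification, which we can omit, the reduction to the dense set problem runs in deterministic $m^{1+o(1)}$ time. We give two deterministic algorithms for that problem, one for small $r$ and one for large $r$. The notation is that of Section~\ref{sec:dense}.

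\begin{lemma}\label{lem:local}
If $\sigma\le1/(25h)$, the dense set problem can be solved deterministically in $\tO((M+N)r^3/\sigma)$ time.
\end{lemma}
\begin{proof}
We grow $U$ as before, but we replace each off-diagonal entry of $P$ below $\sigma/r$ by zero. Rows now have $O(r/\sigma)$ nonzero entries. The left side of \eqref{eq:leak} grows by at most $3\sigma$, so it is at most $6\sigma$.

From each $v\in W'$, compute $x_0=\one_v$ and $x_{t+1}=\max\{Px_t-s_t,0\}$ for $t<h$. Here $s_t$ is the $(12r+1)$-st largest entry of $Px_t$, or $0$ if there is none. Every $x_t$ has at most $12r$ nonzero entries. We claim that some level set $\{u:x_t(u)>s\}$ with $s\ge0$ is dense, for some $v$ and $t$. We then add it to $U$. A search takes $\tO(r^2/\sigma)$ time per start vertex, and at most $r$ additions are needed, which gives the time bound.

Suppose the claim fails. For $x\ge0$ let $\Phi(x)=\int_0^\infty\sqrt{|\{u:x(u)>s\}|}\,ds$. This is the Lov\'asz extension of the monotone submodular function $\sqrt{|A|}$, so it is monotone, positively homogeneous and subadditive. Lemma~\ref{lem:sqrt} says that $\Phi(P\one_A)\le(1-1/512)\Phi(\one_A)$ if $A$ is not dense, and zeroing entries of $P$ preserves this. Decomposing $x_t$ into level sets gives $\Phi(x_{t+1})\le(1-1/512)\Phi(x_t)$. By \eqref{eq:timeout}, $x_h(S')\le\sqrt{3r}\,\Phi(x_h)\le0.1$ for every $v$.

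Now average over $v\in S'$. Since $x_t\le P^t\one_v$, each entry of $x_t$ has average at most $1/|S'|$. So the $h$ multiplications by $P$ remove at most $6\sigma h\le1/4$ of mass from $S'$ on average. Truncation $t$ removes at most $3rs_t$ from $S'$, and at least $12rs_t$ overall. All truncations together remove at most $1$ overall, and thus at most $1/4$ from $S'$. The average of $x_h(S')$ is therefore at least $1/2$, a contradiction.
\end{proof}

For large $r$ we use the following result of Li and Saranurak \cite{LS21}, which builds on \cite{CGL20}.

\begin{description}
\item[(T6) Expander decomposition.] For every fixed $\zeta>0$ there is $\beta=\polylog n$ with the following property. Given a vertex set $W^*$ and $\psi\ge1/\poly(n)$, one can partition the vertices into clusters in deterministic $O(m^{1+\zeta})$ time. The capacity between clusters is at most $\beta\psi|W^*|$, and every cluster $C$ and $A\subseteq C$ satisfy
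\[
c(A,C\setminus A)\ge\psi\min\{|A\cap W^*|,\,|(C\setminus A)\cap W^*|\}.
\]
\end{description}

One decomposition is not enough, because the edges between clusters may include all the edges inside $S$.

\begin{lemma}\label{lem:global}
Let $\psi=1/(400\beta)$ and $\Lambda=1+\log_2N$. If $\sigma\le\psi/(200\Lambda)$, the dense set problem can be solved with at most $\Lambda$ calls to (T6) and $\tO(M+N)$ further time.
\end{lemma}
\begin{proof}
Let $W_0=W$. At level $i$, apply (T6) to all of $H$ with $W^*=W_i$. For each cluster $C$ that meets $W_i$ and has $d_H(C)\le|C\cap W_i|/100$, declare $D=C\cap W_i$ a \emph{block}. Let $W_{i+1}$ be the rest of $W_i$. The cluster degrees sum to at most $|W_i|/200$, so $|W_{i+1}|\le|W_i|/2$. After at most $\Lambda$ levels the blocks partition $W$. We collect dense blocks of size at most $6r$ until their union has size at least $\sigma r$. It remains to show that there are enough of them.

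Call a block \emph{major} if more than half of it lies in $S$. The major blocks have total size at most $2|S|\le6r$. Any other block $D=C\cap W_i$ has $|D\cap S|\le c(C\cap S,C\setminus S)/\psi$. Summing over clusters and levels, at most $\Lambda\sigma r/\psi\le|S|/100$ vertices of $S$ lie outside major blocks.

We have $e(S)\ge(0.49|S|-\sigma r)/2\ge0.24|S|$. The edges touching the vertices just counted have capacity at most $0.0101|S|$. Take any other edge inside $S$, and let $D=C\cap W_i$ be the block of an endpoint of smallest level. The other endpoint is in $W_i$, so the edge lies inside $D$ or leaves $C$. Hence
\[
\sum_{D\text{ major}}e(D)\ge0.24|S|-0.0101|S|-\frac{2|S|}{100}\ge0.2|S| .
\]
Major blocks that are not dense contribute at most $2|S|/20$ to this sum. Every block has $e(D)\le0.505|D|$. So the dense major blocks have total size at least $0.19|S|\ge\sigma r$.
\end{proof}

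\begin{proof}[Proof of Theorem~\ref{thm:det}]
Follow the proof of Theorem~\ref{thm:main}, omitting sparsification and using the deterministic versions of (T2)--(T4). If $k\le n^{\zeta/4}$, take $\sigma=\Theta(1/\log k)$ and use Lemma~\ref{lem:local}. Otherwise use Lemma~\ref{lem:global}, with $\zeta/2$ in (T6). In that case $\log n=O(\log k)$, so we may take $\sigma=\Omega(1/\log^bk)$ for a constant $b$ depending on $\zeta$. With $\eps=\sigma/C_0$, the ratio is at most $2-\eps/2$ and the total time is $O(m^{1+\zeta})$.
\end{proof}

\end{document}
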